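\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\HI}{\widehat{\bf HI}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Linear sections and maximal dimensions]{On linear sections and maximal dimensions for holomorphic isometries of complex unit balls into bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns holomorphic isometries from $(\B^n,kg_{\B^n})$ to a bounded symmetric domain $(\Omega,g_\Omega)$.
In the first part the isometric constant $k$ is arbitrary. We prove that the image is always an irreducible component of a linear section of the minimal embedding of the compact dual of $\Omega$. This was conjectured by Chan and was known for $k=1$, $2$ and $\mathrm{rank}(\Omega)$. For irreducible $\Omega$ we express the largest possible $n$ by an invariant of a Peirce decomposition. For the classical domains we compute this invariant up to an additive constant depending only on $k$, and exactly in infinitely many cases for each $k$.

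In the second part we show that the dimension in Chan's extension theorem for domains of rank $2$ cannot be increased.
\end{abstract}
\maketitle

\section{Introduction}
The theory of holomorphic isometries goes back to Calabi \cite{Ca53}. Mok \cite{Mk12} proved that germs of holomorphic isometries between bounded symmetric domains are algebraic and extend to proper embeddings. In \cite{Mk16} he embedded complex unit balls isometrically, but not totally geodesically, into all irreducible domains of rank $\ge2$. For targets of type IV such embeddings were classified by Chan-Mok \cite{CM17} and, in codimension one, by Upmeier-Wang-Zhang \cite{UWZ19} and Xiao-Yuan \cite{XY20}.

For an irreducible bounded symmetric domain $\Omega$, let $g_\Omega$ be the invariant K\"ahler metric whose minimal disks have curvature $-2$, and let $\iota:X_c\hookrightarrow\mathbb P^{N'}$ be the minimal embedding of the compact dual. For reducible $\Omega$ we use the product metric and the Segre product of the minimal embeddings. We write $\HI_k(\B^n,\Omega)$ for the set of holomorphic isometries $(\B^n,kg_{\B^n})\to(\Omega,g_\Omega)$. If this set is non-empty, the \emph{isometric constant} $k$ is an integer between $1$ and the rank $r$ of $\Omega$. For irreducible $\Omega$ with characteristic multiplicities $a,b$, we put $p(\Omega):=a(r-1)+b$. Mok \cite{Mk16} showed that $p(\Omega)+1$ is the largest $n$ with $\HI_1(\B^n,\Omega)\ne\varnothing$.

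Our starting point is the article of Chan \cite{Ch18}, which we cite by its arXiv numbering. For irreducible $\Omega$, Chan-Mok \cite{CM17} had shown that the image of $f\in\HI_k(\B^n,\Omega)$ is an irreducible component of a linear section of $\iota(\Omega)$ when $k=1$ or $k=r$. Chan proved this for $k=2$, hence for $r\le3$, and conjectured it for all $k$ \cite[Theorems 1.2, 1.3 and Remark 3.12]{Ch18}. For $k\ge2$ he bounded $n$ by the null dimension $n_{k-1}(\Omega)$, and asked for the sharp bound and whether $n\le p(\Omega)$ \cite[Section 3.1]{Ch18}. He also proved an extension theorem for certain domains of rank $2$.

Further properties of the images were obtained in \cite{Ch24}. Yang \cite{Ya17} and Ding-Yuan \cite{DY26} have proved that Mok's embedding is the only element of $\HI_1(\B^{p(\Omega)+1},\Omega)$ up to automorphisms, unless $\Omega$ is of type IV. Xiao \cite{X26} and Yuan-Zhang \cite{YZ26} have reduced the study of reducible targets to that of irreducible ones when $n\ge2$. We know of no later result on Chan's conjecture or on his questions for $k\ge2$. The first part of this article addresses them.

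\begin{theorem}\label{A}
Let $\Omega$ be a bounded symmetric domain of rank $r$, not necessarily irreducible, and let $f\in\HI_k(\B^n,\Omega)$. Let $P\subseteq\mathbb P^{N'}$ be the projective linear span of $\iota(f(\B^n))$, and put $\mathscr V:=\Omega\cap\iota^{-1}(P)$. Then $f(\B^n)$ is an irreducible component of $\mathscr V$. If $k\le2$ or $k=r$, in particular if $r\le 3$, then $f(\B^n)=\mathscr V$.
\end{theorem}

Now let $\Omega$ be irreducible. Let $e$ be a tripotent of rank $k$ in the associated Jordan triple, with Peirce space $Z_1(e)$ (see Section \ref{sJ}). We call a complex subspace $W\subseteq Z_1(e)$ \emph{admissible} if $\{v,v,e\}\in\C e$ for all $v\in W$. Let $\mu_k(\Omega)$ be the largest dimension of an admissible subspace.

\begin{theorem}\label{B}
Let $\Omega$ be an irreducible bounded symmetric domain of rank $r\ge2$ and let $1\le k\le r$. Then $\HI_k(\B^n,\Omega)\neq\varnothing$ if and only if $n\le\mu_k(\Omega)+1$, and in this case $\HI_k(\B^n,\Omega)$ contains a rational map. Moreover,
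\[ \mu_k(\Omega)\le p(\Omega)-(k-1)a. \]
In particular, $n\le p(\Omega)$ whenever $k\ge2$ and $\HI_k(\B^n,\Omega)\neq\varnothing$.
\end{theorem}

For the domains of types I, II and III we define
\begin{gather*}
B_k(D^{\mathrm I}_{p,q}):=\min_{0\le j\le k-1}\left(\frac{k-j+1}{2(j+1)}(q-k)+\frac{j+2}{2(k-j)}(p-k)\right),\\
B_k(D^{\mathrm{II}}_\ell):=\frac{k+3}{2k}(\ell-2k),\qquad B_k(D^{\mathrm{III}}_\ell):=\ell-k .
\end{gather*}

\begin{theorem}\label{C}
If $\Omega$ is of type $\mathrm I$, $\mathrm{II}$ or $\mathrm{III}$ and $1\le k\le\mathrm{rank}(\Omega)$, then
\[ B_k(\Omega)-4^k<\mu_k(\Omega)\le B_k(\Omega). \]
For every $k$, the upper bound is attained by infinitely many domains of each of the three types. In addition:
\begin{enumerate}
\item $\mu_2(D^{\mathrm I}_{p,q})=\lfloor(3p+q)/2\rfloor-4$ for $2\le p\le q$;
\item $\mu_2(D^{\mathrm{II}}_\ell)=\lfloor5\ell/4\rfloor-5$ for even $\ell\ge4$;
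\item $\mu_k(D^{\mathrm{III}}_\ell)=\ell-k$ if and only if $2^{\lfloor(k-1)/2\rfloor}$ divides $\ell-k$;
\item $\mu_2(D^{\mathrm{VI}})=2$ for the exceptional domain of dimension $27$.
\end{enumerate}
\end{theorem}

The second part concerns an irreducible domain $\Omega\Subset\C^N$ of rank $2$ with $n_0:=2N-N'>1$. By \cite[Theorem 1.4]{Ch18}, every element of $\HI_1(\B^n,\Omega)$ with $n<n_0$ extends to an element of $\HI_1(\B^{n_0},\Omega)$. We show that this is best possible.

\begin{theorem}\label{D}
For every such $\Omega$ there is $f\in\HI_1(\B^{n_0},\Omega)$ which has no factorization $f=F\circ\varrho$ with $F\in\HI_1(\B^m,\Omega)$, $\varrho\in\HI_1(\B^{n_0},\B^m)$ and $m>n_0$.
\end{theorem}

\begin{remark}\text{}
\begin{enumerate}
\item For $k=2$ the largest ball in $D^{\mathrm I}_{p,q}$ has dimension $\lfloor(3p+q)/2\rfloor-3$, whereas $n_1(D^{\mathrm I}_{p,q})=(p-1)(q-1)$. For $D^{\mathrm I}_{3,4}$ it is $3$, against the bound $5$ of \cite[Remark 3.14]{Ch18}. For $D^{\mathrm{VI}}$ it is $3$, against $n_1(D^{\mathrm{VI}})=10$.
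\item For the domains of types $\mathrm{IV}$, $\mathrm V$ and $\mathrm{VI}$, all cases other than Theorem \ref{C}(4) have $k=1$ or $k=r$. They are covered by \cite{Mk16} and by the classification of totally geodesic embeddings \cite{Sa65,Ih67}.
\item We do not decide whether $\mathscr V$ can have further components when $3\le k<r$. Nor do we remove the additive constant in Theorem \ref{C} in general.
\end{enumerate}
\end{remark}

\section{Preliminaries}
Let $\Omega\Subset Z:=\C^N$ be a bounded symmetric domain of rank $r$ in its Harish-Chandra realization. The K\"ahler form of $g_\Omega$ is $-\sqrt{-1}\partial\overline\partial\log h(z,z)$, where
\[ h(z,\xi)=1+\sum_{l=1}^{N'}(-1)^{\deg G_l}G_l(z)\overline{G_l(\xi)}. \]
Here $G_l(z)=z_l$ for $l\le N$, and the other $G_l$ are homogeneous polynomials of degrees between $2$ and $r$. On $Z$ we have $\iota=[\Phi]$ with $\Phi:=(1,G_1,\dots,G_{N'})$. See \cite{Lo77} and \cite[Section 2]{Ch18}; the reducible case follows by taking products. Thus $h(z,\xi)=H(\Phi(z),\Phi(\xi))$ for an indefinite Hermitian form $H$ on $\C^{N'+1}$. For $z\in\Omega$, $v\in Z$ and $y=d\Phi_z(v)$ we obtain
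\begin{equation}\label{metric}
\|v\|^2_{g_\Omega}=\frac{|H(y,\Phi(z))|^2}{h(z,z)^2}-\frac{H(y,y)}{h(z,z)}.
\end{equation}
The group $\Aut_0(X_c)$ acts transitively on $X_c$ by projective linear transformations of $\mathbb P^{N'}$. Its subgroup $\Aut_0(\Omega)$ acts transitively on $\Omega$, and we denote by $K$ the isotropy group at $0$.

By Mok \cite{Mk12} (see also \cite[Theorem 4.25]{CXY17}), every $f\in\HI_k(\B^n,\Omega)$ is a proper embedding whose components are algebraic functions. If $f(0)=0$, then
\begin{equation}\label{FE}
h(f(w),f(\zeta))=\rho(w,\zeta)^k,\qquad \rho(w,\zeta):=1-\langle w,\zeta\rangle .
\end{equation}

\subsection{On the Jordan triple of a bounded symmetric domain}\label{sJ}
The following facts can be found in Loos \cite{Lo77}. The space $Z$ carries a triple product $\{x,y,z\}$, which is symmetric and linear in $x,z$ and antilinear in $y$. For the matrix domains it is $xy^*z+zy^*x$. We have $\langle\{x,y,z\},u\rangle=\langle z,\{y,x,u\}\rangle$. Put $Q_xy:=\frac12\{x,y,x\}$. A \emph{tripotent} is an element $e$ with $Q_ee=e$, and minimal tripotents have norm $1$.

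(J1) Every $z\in Z$ can be written as $\sum_{j=1}^r\sigma_j(z)c_j$, with pairwise orthogonal minimal tripotents $c_j$ and singular values $\sigma_1(z)\ge\dots\ge\sigma_r(z)\ge0$. We have $h(z,z)=\prod_j(1-\sigma_j(z)^2)$. The function $\sigma_1$ is a norm with unit ball $\Omega$, and $|\langle z,c\rangle|\le\sigma_1(z)$ for every minimal tripotent $c$.

(J2) A tripotent $e$ gives an orthogonal decomposition $Z=Z_2\oplus Z_1\oplus Z_0$, where $Z_j=Z_j(e):=\{x:\{e,e,x\}=jx\}$. The Peirce rules are
\[ \{Z_i,Z_j,Z_l\}\subseteq Z_{i-j+l},\qquad \{Z_2,Z_0,Z\}=\{Z_0,Z_2,Z\}=0. \]
The map $Q_e$ vanishes on $Z_1\oplus Z_0$ and is an antilinear involution $x\mapsto x^*$ of $Z_2$. If $e$ has rank $k$, every $x=x^*\in Z_2$ is a real linear combination of orthogonal minimal tripotents $c_1,\dots,c_k$ with sum $e$.

(J3) Let $\Omega$ be irreducible and let $e=c_1+\dots+c_k$ as above. Then $Z_2(e)=\bigoplus_{i\le j}Z_{ij}$ with $Z_{ii}=\C c_i$ and $Z_{ij}=Z_{ji}$. Also $Z_1(e)=\bigoplus_iZ_{i0}$ with $\dim Z_{i0}=a(r-k)+b$. For $v=\sum v_i$ with $v_i\in Z_{i0}$,
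\begin{equation}\label{joint}
\{v,v,e\}=\sum_{i,j}\{v_i,v_j,c_j\},\qquad\{v_i,v_j,c_j\}\in Z_{ij},\qquad\{v_i,v_i,c_i\}=\|v_i\|^2c_i .
\end{equation}

(J4) Let $\mathcal O_k\subset\partial\Omega$ be the set of points of $\overline\Omega$ with exactly $k$ singular values equal to $1$. Elements of $\Aut_0(\Omega)$ are holomorphic near $\overline\Omega$. If $\Omega$ is irreducible, then $\mathcal O_k$ is an orbit of $\Aut_0(\Omega)$, and $K$ is transitive on the tripotents of rank $k$. In particular, $\mu_k(\Omega)$ does not depend on $e$.

\subsection{Boundary values of holomorphic isometries}
The first lemma is well known.

\begin{lemma}\label{lip}
We have $\sum_j(\sigma_j(z)-\sigma_j(z'))^2\le\|z-z'\|^2$ for $z,z'\in Z$.
\end{lemma}
\begin{proof}
Choose $\kappa\in K$ minimizing $\|\kappa z-z'\|$. Identify $Z$ with $\mathfrak p$ in the Cartan decomposition $\mathfrak k\oplus\mathfrak p$. The first variation gives $[\kappa z,z']=0$, so $\kappa z$ and $z'$ lie in a maximal abelian subspace of $\mathfrak p$. Such a subspace is the real span of $r$ orthogonal minimal tripotents. On it the singular values are the absolute values of the coordinates in decreasing order, and the rearrangement inequality applies.
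\end{proof}

The next lemma refines the integrality of $k$ proved in \cite[Lemma 3]{CM17}. For $k=1$, compare \cite{Mk16}.

\begin{lemma}\label{bdry}
Let $f\in\HI_k(\B^n,\Omega)$ with $f(0)=0$. There is a Euclidean ball $U$, centred at a point $\omega\in\partial\B^n$, such that $f$ extends holomorphically to $U$ and maps $M:=U\cap\partial\B^n$ into $\mathcal O_k$. Moreover, $h(z,z)$ vanishes to order at least $k$ at every point of $\mathcal O_k$.
\end{lemma}
\begin{proof}
Choose polynomial equations without multiple factors for the components of $f$. The product of their leading coefficients and discriminants is non-zero at some $\omega\in\partial\B^n$. Then $f$ extends to a small ball $U$ around $\omega$.

Let $w\in M$, and suppose that exactly $j$ singular values of $f(w)$ equal $1$. The Schwarz lemma gives $\sigma_1(f(\tau w))\le\tau$ for $0<\tau<1$. Together with Lemma \ref{lip}, this yields
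\[ 1-\tau\le1-\sigma_i(f(\tau w))\le C(1-\tau)\qquad(i\le j,\ \tau\to1^-). \]
The other singular values stay away from $1$. Hence $(1-\tau^2)^k=h(f(\tau w),f(\tau w))$ is comparable to $(1-\tau)^j$, and $j=k$.

Finally, for $z^0\in\mathcal O_k$, Lemma \ref{lip} and (J1) give $h(z,z)=O(\|z-z^0\|^k)$.
\end{proof}

\section{On holomorphic isometries of complex unit balls with arbitrary isometric constants}

\subsection{Images of holomorphic isometries as linear sections}
Equation \eqref{FE} says that $h$ vanishes to order $k$ along the image of $f$ at the boundary. By Lemma \ref{bdry}, it does so in \emph{all} directions of $Z$. We polarize this information along the Segre hyperplanes of the sphere, as is customary in CR geometry, and use it to find a tangent space of the linear section.

\begin{proof}[Proof of Theorem \ref{A}]
Automorphisms in $\Aut_0(\Omega)$ preserve linear sections, so we may assume $f(0)=0$. Put $\hat f:=\Phi\circ f$, and let $V\subseteq\C^{N'+1}$ be the linear span of $\hat f(\B^n)$. Then $\mathscr V=\{z\in\Omega:\Phi(z)\in V\}$. For $y\in V$ define
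\[ \pi_y(\zeta):=H(y,\hat f(\zeta)). \]
By \eqref{FE}, $\pi_y$ is a polynomial of degree at most $k$ in $\overline\zeta$, and $\pi_y(0)$ is the $0$-th coordinate of $y$. Take $\omega$, $U$ and $M$ as in Lemma \ref{bdry}. The formula for $\pi_y$ remains valid on $U$.

\smallskip\noindent\emph{Step 1: divisibility.}
For $1\le i\le N$ put $F_i(w,\zeta):=\frac{\partial h}{\partial z_i}(f(w),f(\zeta))$. This function is holomorphic in $(w,\overline\zeta)$. By Lemma \ref{bdry}, $F_i(w,w)$ vanishes to order at least $k-1$ at every point of $M$. Since $\rho(w,w)$ is a real-analytic defining function of $M$, the quotient $F_i(w,w)/\rho(w,w)^{k-1}$ is real-analytic near $\omega$. After polarizing and shrinking $U$ we have
\begin{equation}\label{div}
F_i(w,\zeta)=\rho(w,\zeta)^{k-1}A_i(w,\zeta)\qquad(w,\zeta\in U),
\end{equation}
with $A_i$ holomorphic in $(w,\overline\zeta)$.

\smallskip\noindent\emph{Step 2: the tangent space.}
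Fix $w=\tau\omega$ with $\tau<1$ so close to $1$ that $w$ and $\omega/\tau$ lie in $U$. Then the hyperplane $\{\zeta:\rho(w,\zeta)=0\}$ meets $U$. We claim that
\begin{equation}\label{tan}
\{v\in Z:d\Phi_{f(w)}(v)\in V\}=df_w(\C^n).
\end{equation}
The inclusion $\supseteq$ is clear. Conversely, suppose that $y:=d\Phi_{f(w)}(v)\in V$. On $U$ we have $\pi_y=\sum_iv_iF_i(w,\cdot)$. By \eqref{div}, the polynomial $\pi_y$ vanishes to order at least $k-1$ along an open piece of the hyperplane, so it is divisible by $\rho(w,\cdot)^{k-1}$. The quotient has degree at most $1$. It vanishes at $\zeta=0$, because the $0$-th coordinate of $\Phi$ is constant. Therefore
\[ \pi_y(\zeta)=-k\,\rho(w,\zeta)^{k-1}\langle u,\zeta\rangle\qquad\text{for some }u\in\C^n. \]
Differentiating \eqref{FE} in the direction $u$, we see that the right-hand side is $\pi_{y'}$ for $y':=d\hat f_w(u)\in V$. Hence the vector
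\[ y-y'=d\Phi_{f(w)}\big(v-df_w(u)\big)\in V \]
is $H$-orthogonal to all of $V$. In particular it is orthogonal to itself and to $\Phi(f(w))$. By \eqref{metric}, $v-df_w(u)$ has length zero at the point $f(w)\in\Omega$. This proves \eqref{tan}.

The left-hand side of \eqref{tan} is the common kernel of the differentials of the equations of $\mathscr V$. Thus $\dim_{f(w)}\mathscr V\le n$. Since $f$ is a proper embedding, $f(\B^n)$ is an irreducible closed analytic subset of $\mathscr V$ of dimension $n$. Any irreducible component of $\mathscr V$ containing it passes through $f(w)$, and is therefore equal to $f(\B^n)$.

\smallskip\noindent\emph{Step 3: the cases $k\le2$ and $k=r$.}
Let $k\le2$ and $z\in\mathscr V$. The function
\[ E(z,\xi):=\frac{|h(z,\xi)|^2}{h(z,z)h(\xi,\xi)}, \]
the exponential of Calabi's diastasis, is invariant under $\Aut_0(\Omega)$. As $h(z,\cdot)$ has no zero on $\overline\Omega$, the function $E(z,f(\zeta))$ tends to $+\infty$ at $\partial\B^n$ and so attains a minimum. Using automorphisms of $\B^n$ and $\Omega$, we may assume that the minimum is at $\zeta=0$ and that $f(0)=0$.

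Write $\Phi(z)=\sum_i\lambda_i\hat f(w_i)$ with $w_i\in\B^n$. Then $\sum\lambda_i=1$ and
\[ h(z,f(\zeta))=1-k\Big\langle\sum\lambda_iw_i,\zeta\Big\rangle+O(\|\zeta\|^2). \]
Minimality forces $\sum\lambda_iw_i=0$. As $k\le2$, we obtain
\[ h(z,z)=\sum_{i,j}\lambda_i\overline{\lambda_j}\,\rho(w_i,w_j)^k=1+\binom k2\Big\|\sum_i\lambda_i\,w_i\otimes w_i\Big\|^2\ge1 . \]
By (J1), $z=0=f(0)$.

If $k=r$, then $f$ is totally geodesic by the Gauss equation, since the holomorphic sectional curvatures of $g_\Omega$ are at most $-2/r$ (cf.\ \cite[Proposition 1]{CM17}). So $f(\B^n)=\Omega\cap Z'$ for a linear subspace $Z'\subseteq Z$. If $z\in\mathscr V$ and $\Phi(z)=\sum\lambda_i\hat f(w_i)$, then $z=\sum\lambda_if(w_i)\in Z'$.
\end{proof}

\begin{remark}
For $\Omega=\Delta^p$ and $n=1$, Theorem \ref{A} extends \cite[Propositions 3.10 and 3.11]{Ch18} from $k\le2$ to all isometric constants.
\end{remark}

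\subsection{The maximal dimension of isometrically embedded complex unit balls}
From now on $\Omega$ is irreducible and $e$ is a tripotent of rank $k$. In Lemma \ref{levi} and its application, $x_2,x_1,x_0$ denote the Peirce components of $x\in Z$ with respect to $e$. The lemma computes the Levi form of $\mathcal O_k$. Such computations are known; see Kaup-Zaitsev \cite{KZ03} for compact orbits and Kim-Zaitsev \cite{KiZ15} for type I. We give a direct proof.

\begin{lemma}\label{levi}
If $e+x\in\mathcal O_k$, then $x_2+x_2^*+\{x_1,x_1,e\}=O(\|x_2\|^2+\|x\|^3)$ as $x\to0$.
\end{lemma}
\begin{proof}
By (J1), $z:=e+x=c+y$, where $c$ is a tripotent of rank $k$ and $y\in Z_0(c)$. Lemma \ref{lip} gives $\|y\|\le\|x\|$, so $\varepsilon:=c-e=O(\|x\|)$. From $\{c,c,y\}=0$ we get $2y_2+y_1=\{e,e,y\}=O(\|x\|^2)$. From $Q_cy=0$ and $\{e,y_0,\varepsilon\}=0$ we then get
\[ y_2^*=-\{e,y_2+y_1,\varepsilon\}-Q_\varepsilon y=O(\|x\|^3). \]
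Since $Q_zz-z=Q_yy-y$, the $Z_2$-component of $Q_zz-z$ is $O(\|x\|^3)$. On the other hand,
\[ Q_zz-z=\{e,e,x\}+Q_ex-x+\{x,x,e\}+Q_xe+Q_xx . \]
By the Peirce rules, the $Z_2$-component of this expression is
\[ x_2+x_2^*+\{x_1,x_1,e\}+\{x_2,x_2,e\}+Q_{x_2}e+O(\|x\|^3).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $W$ be admissible, and let $v=\sum v_i\in W$ as in (J3). By \eqref{joint}, $\{v,v,e\}=\|v_i\|^2e$ for every $i$. Hence $W$ projects injectively into $Z_{10}$, and
\[ \mu_k(\Omega)\le a(r-k)+b=p(\Omega)-(k-1)a. \]
We also see that $\{v,v,e\}=\frac1k\|v\|^2e$ on $W$. So $m\le\mu_k(\Omega)$ if and only if there is a linear map
\begin{equation}\label{adm}
\phi:\C^m\to Z_1(e)\quad\text{with}\quad\{\phi(u),\phi(u),e\}=\|u\|^2e\quad\text{for all }u\in\C^m.
\end{equation}

\smallskip\noindent\emph{Necessity.}
Let $f\in\HI_k(\B^n,\Omega)$. By Lemma \ref{bdry} and (J4), after composing with an automorphism we may assume that $f$ is holomorphic near $\omega\in\partial\B^n$, that $f(M)\subseteq\mathcal O_k$, and that $f(\omega)=e$. Put $\nu:=df_\omega(\omega)$. Let $u\perp\omega$ and $\eta:=df_\omega(u)$. For small $\tau\in\C$ the point $w(\tau):=\sqrt{1-|\tau|^2\|u\|^2}\,\omega+\tau u$ lies in $M$, and
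\[ f(w(\tau))=e+\tau\eta+\tau^2\xi-\tfrac12|\tau|^2\|u\|^2\nu+O(|\tau|^3) \]
for some $\xi\in Z$. We insert this in Lemma \ref{levi}. The linear terms give $\tau\eta_2+\overline\tau\eta_2^*=0$ for all $\tau$, so $\eta_2=0$. The error term is then $O(|\tau|^3)$, and the coefficient of $|\tau|^2$ gives
\begin{equation}\label{theta}
\{\eta_1,\eta_1,e\}=\|u\|^2\,\Theta,\qquad\Theta:=\tfrac12(\nu_2+\nu_2^*).
\end{equation}

By (J2), $\Theta=\sum_{i=1}^k\theta_ic_i$ with $e=\sum c_i$ and $\theta_i=\mathrm{Re}\,\langle\nu,c_i\rangle$. By (J1), the function $\lambda\mapsto1-\mathrm{Re}\,\langle f(\lambda\omega),c_i\rangle$ is positive and harmonic on the unit disk. It vanishes at $\lambda=1$, so $\theta_i>0$ by the Hopf lemma.

Let $\mathrm{pr}_i$ be the projection onto $Z_{i0}$ for this choice of the $c_i$, and define
\[ \phi(u):=\sum_{i=1}^k\theta_i^{-1/2}\,\mathrm{pr}_i(df_\omega(u)),\qquad u\in\omega^\perp\cong\C^{n-1}. \]
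By \eqref{joint}, replacing $\eta_1$ by $\phi(u)$ multiplies the $Z_{ij}$-component of the left-hand side of \eqref{theta} by $(\theta_i\theta_j)^{-1/2}$. Thus $\phi$ satisfies \eqref{adm}, and $n-1\le\mu_k(\Omega)$.

\smallskip\noindent\emph{Sufficiency.}
We use an identity of Upmeier-Wang-Zhang \cite[Section 2; Proposition 2.3 of the arXiv version]{UWZ19}. They prove it for arbitrary tripotents and apply it to minimal ones to recover Mok's embedding. For small $\lambda\in\C$ and $v\in Z_1(e)$, let $z=(\lambda e+v+Q_ve)/(1-\lambda)$ be the quasi-inverse of $\lambda e+v$ with respect to $e$. Then
\begin{equation}\label{uwz}
h(z,z)=|h(\lambda e,e)|^{-2}\,h\big((\lambda+\overline\lambda)e+\{v,v,e\},\,e\big).
\end{equation}
Note that $h(\lambda e,e)=(1-\lambda)^k$ by (J1).

Let $\phi$ satisfy \eqref{adm} with $m=n-1$. For $w=(w_1,w')\in\B^n$ put
\[ f(w):=w_1e+\phi(w')+\frac{Q_{\phi(w')}e}{1+w_1}. \]
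This is the point $z$ above for $\lambda=w_1/(1+w_1)$ and $v=\phi(w')/(1+w_1)$. Hence \eqref{uwz} gives
\[ h(f(w),f(w))=|1+w_1|^{2k}\left(1-\lambda-\overline\lambda-\frac{\|w'\|^2}{|1+w_1|^2}\right)^{k}=(1-\|w\|^2)^k \]
near $0$, and therefore on $\B^n$. Since $f(0)=0$ and $h(z,z)=0$ on $\partial\Omega$, we have $f(\B^n)\subset\Omega$. So $f$ is a rational element of $\HI_k(\B^n,\Omega)$.
\end{proof}

\subsection{Computation of the maximal dimension}
For the matrix domains we first rewrite \eqref{adm} as a system of matrix equations. We express $\phi(u)$ by linear maps $X_i,Y_i$ $(1\le i\le k)$ defined on $\C^m$, and polarize in $u$.

For $D^{\mathrm I}_{p,q}$ put $s=q-k$ and $t=p-k$. Take $e=\left(\begin{smallmatrix}I_k&0\\0&0\end{smallmatrix}\right)$ and $\phi(u)=\left(\begin{smallmatrix}0&A\\A'&0\end{smallmatrix}\right)$. Then \eqref{adm} reads $AA^*+A'^*A'=\|u\|^2I_k$. Let $X_iu\in\C^s$ be the rows of $A$ and $Y_iu\in\C^t$ the columns of $A'$. The condition becomes
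\begin{equation}\tag{I}
X_j^*X_i+Y_i^*Y_j=\delta_{ij}I_m .
\end{equation}

For $D^{\mathrm{II}}_\ell$ put $s=\ell-2k$. Take $e=\left(\begin{smallmatrix}J&0\\0&0\end{smallmatrix}\right)$ with $J=\left(\begin{smallmatrix}0&I_k\\-I_k&0\end{smallmatrix}\right)$, and $\phi(u)=\left(\begin{smallmatrix}0&A\\-A^T&0\end{smallmatrix}\right)$. Then \eqref{adm} reads $AA^*J+J\overline AA^T=\|u\|^2J$. If $X_1u,\dots,X_ku,Y_1u,\dots,Y_ku\in\C^s$ are the rows of $A$, it becomes
\begin{equation}\tag{II}
X_j^*X_i+Y_i^*Y_j=\delta_{ij}I_m,\qquad Y_j^*X_i=Y_i^*X_j .
\end{equation}

For $D^{\mathrm{III}}_\ell$ put $s=\ell-k$. This is the case $A'=A^T$ of type I, and the condition is
\begin{equation}\tag{III}
X_j^*X_i+X_i^*X_j=\delta_{ij}I_m .
\end{equation}

In each case direct sums of solutions are solutions, and $s$ and $t$ may be increased. A solution of (I) is also a solution of (II) with target $\C^s\oplus\C^t$, because there $Y_j^*X_i=0$.

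We study (I) and (II) by means of the Lefschetz decomposition. Let $\Lambda=\bigoplus\Lambda^{i,j}$ be the exterior algebra of $\C^k\oplus\C^k$, and let $\Lambda^d$ be its part of total degree $d$. Let $\alpha_i$ and $\beta_i$ be the contractions with the standard basis vectors of the two summands. Any two of the operators $\alpha_i,\beta_i,\alpha_i^*,\beta_i^*$ anticommute, except that $\alpha_i\alpha_i^*+\alpha_i^*\alpha_i=\beta_i\beta_i^*+\beta_i^*\beta_i=1$. For $L:=\sum\alpha_i^*\beta_i^*$ we have
\begin{equation}\label{comm}
[L^*,\alpha_i^*]=\beta_i,\qquad[L^*,\beta_i^*]=-\alpha_i,\qquad[L^*,L]=k-d\ \text{ on }\Lambda^d .
\end{equation}
Put $\cP^d:=\Lambda^d\cap\ker L^*$ and $\cP^{i,j}:=\Lambda^{i,j}\cap\ker L^*$. By \eqref{comm}, $L$ is injective in degrees less than $k$. Hence, for $i+j\le k$ and $d\le k$,
\begin{equation}\label{dims}
\begin{split}
\dim\cP^{i,j}&=\binom ki\binom kj-\binom k{i-1}\binom k{j-1}=\frac{k+1-i-j}{k+1}\binom{k+1}i\binom{k+1}j,\\
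\dim\cP^d&=\binom{2k}d-\binom{2k}{d-2}=\frac{k+1-d}{k+1}\binom{2k+2}d .
\end{split}
\end{equation}

\begin{lemma}\label{inj}
Let $X_i,Y_i:\C^m\to\C^s$ satisfy $\mathrm{(II)}$, and put $T:=\sum_i(X_i\otimes\alpha_i^*+Y_i\otimes\beta_i^*)$. Let $\Pi$ be the orthogonal projection onto $\C^s\otimes\cP^k$. Then $\Pi T$ is injective on $\C^m\otimes\cP^{k-1}$.
\end{lemma}
\begin{proof}
By \eqref{comm}, $T':=L^*T-TL^*=\sum_i(X_i\otimes\beta_i-Y_i\otimes\alpha_i)$. The anticommutation relations give
\[ T^*T-T'^*T'=\sum_{i,j}(X_j^*X_i+Y_i^*Y_j)\otimes(\delta_{ij}-\alpha_i^*\alpha_j-\beta_j^*\beta_i)+R+R^*, \]
where $R:=\sum_{i,j}Y_j^*X_i\otimes(\alpha_j^*\beta_i-\alpha_i^*\beta_j)$. By (II), we have $R=0$, and the first sum equals $k-d$ on $\C^m\otimes\Lambda^d$. For $\varphi\in\C^m\otimes\cP^{k-1}$ and $\chi:=T\varphi$ we have $T'\varphi=L^*\chi$, so
\begin{equation}\label{energy}
\|\chi\|^2=\|L^*\chi\|^2+\|\varphi\|^2 .
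\end{equation}
Suppose that $\Pi\chi=0$. Then $\chi=L\psi$ with $\psi\in\C^s\otimes\Lambda^{k-2}$. By \eqref{comm}, $\|\chi\|^2=\|L^*\psi\|^2+2\|\psi\|^2\ge\|\psi\|^2$. Hence
\[ \|\chi\|^2=\langle L^*\chi,\psi\rangle\le\|L^*\chi\|\,\|\chi\|, \]
so that $\|\chi\|\le\|L^*\chi\|$. Now \eqref{energy} gives $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Type $\mathrm I$.} Given a solution of (I), apply Lemma \ref{inj} with target $\C^s\oplus\C^t$. The projection $\Pi$ preserves bidegrees. So for $0\le j\le k-1$ we obtain an injection
\[ \C^m\otimes\cP^{j,k-1-j}\hookrightarrow\big(\C^s\otimes\cP^{j+1,k-1-j}\big)\oplus\big(\C^t\otimes\cP^{j,k-j}\big). \]
By \eqref{dims},
\[ m\le B_{k,j}(s,t):=\frac{k-j+1}{2(j+1)}\,s+\frac{j+2}{2(k-j)}\,t . \]
This proves $\mu_k\le B_k$.

For the lower bound, take $X_l=\alpha_l$ and $Y_l=\alpha_l^*$ on $\C^m=\Lambda^{i,0}$, where $0\le i\le k$. This is a solution of (I) with
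\[ (m_i,s_i,t_i)=\left(\binom ki,\binom k{i-1},\binom k{i+1}\right). \]
Direct substitution gives $B_{k,j}(s_i,t_i)=m_i$ for $i=j$ and $i=j+1$. The ratio $s_i/t_i$ increases from $0$ to $\infty$. Hence we can write
\[ (s,t)=\lambda(s_j,t_j)+\lambda'(s_{j+1},t_{j+1}) \]
for some $j$ and some $\lambda,\lambda'\ge0$. Taking direct sums, we get
\[ \mu_k\ge\lfloor\lambda\rfloor m_j+\lfloor\lambda'\rfloor m_{j+1}>B_{k,j}(s,t)-(m_j+m_{j+1})\ge B_k-2^k . \]
If $\lambda$ and $\lambda'$ are integers, the first inequality gives $\mu_k=B_k$.

For $k=2$ and $s\ge t$ we have $\mu_2\le B_{2,1}(s,t)=(s+3t)/2$. The sum of $t$ copies of the solution $(2,1,1)$ and $\lfloor(s-t)/2\rfloor$ copies of $(1,2,0)$ has $m=\lfloor(s+3t)/2\rfloor$. This proves (1).

\smallskip\noindent\emph{Type $\mathrm{II}$.} Lemma \ref{inj} and \eqref{dims} give
\[ m\le s\,\frac{\dim\cP^k}{\dim\cP^{k-1}}=\frac{k+3}{2k}\,s . \]
Conversely, let $X_i,Y_i:\cP^k\to\cP^{k-1}$ be the restrictions of $\alpha_i,\beta_i$; these operators commute with $L^*$. By \eqref{comm}, $L$ as well as $L^*$ vanishes on $\cP^k$. So the compression of any commutator $[L^*,S]$ to $\cP^k$ is zero. Since
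\[ [L^*,\alpha_j^*\beta_i^*]=\delta_{ij}-\alpha_j^*\alpha_i-\beta_i^*\beta_j,\qquad[L^*,\beta_j^*\beta_i^*]=\beta_i^*\alpha_j-\beta_j^*\alpha_i, \]
we have a solution of (II) with $(m,s)=(\dim\cP^k,\dim\cP^{k-1})$. Direct sums give $\mu_k>B_k-\dim\cP^k\ge B_k-4^k$. They give $\mu_k=B_k$ when $\dim\cP^{k-1}$ divides $s$.

For $k=2$ this solution has $(m,s)=(5,4)$. The solution $(2,1,1)$ of (I) provides another one with $(m,s)=(2,2)$. Hence $\mu_2=\lfloor5s/4\rfloor$ for even $s$, which is (2).

\smallskip\noindent\emph{Type $\mathrm{III}$.} This is the complex form of the Hurwitz-Radon argument (cf.\ \cite{Ec43}). By (III), each $\sqrt2X_i$ is isometric, so $m\le s$. If $m=s$, the matrices $E_i:=2X_k^*X_i$ $(i<k)$ are skew-Hermitian and satisfy $E_iE_j+E_jE_i=-2\delta_{ij}$. Conversely, such matrices give the solution $X_i=E_i/\sqrt2$, $X_k=I/\sqrt2$. The complex Clifford algebra on $k-1$ generators is semisimple. Its irreducible modules have dimension $d=2^{\lfloor(k-1)/2\rfloor}$, and the generators can be taken skew-Hermitian. This proves (3), and it also gives $\mu_k\ge d\lfloor s/d\rfloor>B_k-4^k$.

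\smallskip\noindent\emph{Type $\mathrm{VI}$.} Here $Z=H_3(\Oc)\otimes\C$, where $\Oc$ denotes the real octonions. For $e=\mathrm{diag}(1,1,0)$ we have $Z_2=H_2(\Oc)\otimes\C$ and $Z_1=\Oc^2\otimes\C$. For $x\in H_2(\Oc)$ and $v\in Z_1$, the element $\{x,e,v\}$ is the matrix product $xv$. Therefore $\langle\{v,v,e\},x\rangle=\langle v,xv\rangle$. So $W$ is admissible if and only if $xW\perp W$ for all
\[ x=\begin{pmatrix}\lambda&y\\\overline y&-\lambda\end{pmatrix},\qquad\lambda\in\mathbb R,\ y\in\Oc . \]
These operators are real symmetric, so for $\xi,\eta\in\Oc^2$,
\begin{equation}\label{oct}
\langle x(\xi+i\eta),\xi+i\eta\rangle=\langle x\xi,\xi\rangle+\langle x\eta,\eta\rangle .
\end{equation}
The group $\mathrm{Spin}(9)$ normalizes this space of operators and is transitive on the unit sphere of $\Oc^2$. The stabilizer of $(1,0)$ is transitive on the unit sphere of $0\oplus\Oc$ (see \cite[Chapter 14]{Hv90}).

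Let $W\ne0$ be admissible. We may assume that $W$ contains $v=\xi+i\eta$ with $\xi=(1,0)$. Write $\eta=(\eta',\eta'')$. The vanishing of \eqref{oct} gives $|\eta''|^2=1+|\eta'|^2$ and $\langle y\eta'',\eta'\rangle=0$ for all $y$. So $\eta'=0$ and $|\eta''|=1$, and we may assume $v=(1,i)$.

The vectors $xv=(\lambda+iy,\overline y-i\lambda)$ span the same complex space as $(1,-i)$ and the $(y,iy)$ with $y\in\mathrm{Im}\,\Oc$. Consequently every element of $W\cap v^\perp$ has the form $v'=(u,-iu)$, where $u=u_1+iu_2$ and $u_1,u_2\in\mathrm{Im}\,\Oc$. By \eqref{oct},
\[ \langle xv',v'\rangle=2\langle y,u_2u_1-u_1u_2\rangle . \]
This vanishes for all $y$ if and only if $u_1$ and $u_2$ are linearly dependent over $\mathbb R$. That is, $u\wedge u^c=0$, where $u^c:=u_1-iu_2$. Polarizing on the complex space $W\cap v^\perp$, we get $u\wedge\tilde u^c=0$ for any two of its elements. Hence $\dim(W\cap v^\perp)\le1$ and $\dim W\le2$.

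The same computation shows that $(1,i)$ and $(u_1,-iu_1)$, with $0\ne u_1\in\mathrm{Im}\,\Oc$, span an admissible plane. This proves (4).
\end{proof}

\section{On the extension of holomorphic isometries into irreducible bounded symmetric domains of rank $2$}
Let $\Omega$ be irreducible of rank $2$ with $n_0=2N-N'>1$, and put $\mathbf G:=(G_{N+1},\dots,G_{N'})$. For $F\in\HI_1(\B^m,\Omega)$ with $F(0)=0$, let $\delta(F)$ be the dimension of the linear span of $\mathbf G(F(\B^m))$.

\begin{lemma}\label{span}
We have $m+\delta(F)\le N$.
\end{lemma}
\begin{proof}
Equation \eqref{FE} reads
\[ \langle F(w),F(\zeta)\rangle=\langle w,\zeta\rangle+\langle\mathbf G(F(w)),\mathbf G(F(\zeta))\rangle . \]
So the vectors $F(w)\in\C^N$ and the vectors $(w,\mathbf G(F(w)))$ have the same Gram matrices, and they span spaces of the same dimension. Since $\mathbf G\circ F$ vanishes to second order at $0$, this dimension is $m+\delta(F)$.
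\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For an $(N'-N)\times N$ matrix $\mathbf U$ put
\[ P_{\mathbf U}:=\{[\xi_0,\xi',\xi'']\in\mathbb P^{N'}:\xi''=\mathbf U\xi'\},\qquad\text{where }\xi'\in\C^N,\ \xi''\in\C^{N'-N}. \]
The $P_{\mathbf U}$ form a Zariski open subset of the variety of $N$-planes through $\iota(0)$.

By Bertini's theorem \cite[Proposition 18.10]{Ha92}, applied repeatedly, a general $N$-plane meets $\iota(X_c)$ in an irreducible variety of dimension $n_0$ which spans that plane. This property is invariant under $\Aut_0(X_c)$, which is transitive on $X_c$. It therefore holds for a general $N$-plane through $\iota(0)$, and so for $P_{\mathbf U}$ with $\mathbf U$ in a non-empty Zariski open set. The unitary group is Zariski dense in the space of $N\times N$ matrices, so we can choose such a $\mathbf U$ with $\mathbf U\mathbf U^*=I$.

By \cite[Proposition 4.3]{Ch18}, when $\mathbf U\mathbf U^*=I$ the irreducible component of $\{z\in\Omega:\mathbf Uz=\mathbf G(z)\}$ through $0$ is the image of some $f\in\HI_1(\B^{n_0},\Omega)$. We may assume $f(0)=0$. The set $\iota(f(\B^{n_0}))$ is Zariski dense in $P_{\mathbf U}\cap\iota(X_c)$, so it spans $P_{\mathbf U}$. Hence the values of $f$ span $\C^N$, and the values of $\mathbf G\circ f=\mathbf Uf$ span $\C^{N'-N}$. Thus $\delta(f)=N'-N$.

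Suppose that $f=F\circ\varrho$ with $F\in\HI_1(\B^m,\Omega)$. Using an automorphism of $\B^m$, we may assume $\varrho(0)=0$, so that $F(0)=0$. Then $\delta(F)\ge\delta(f)=N'-N$, and Lemma \ref{span} gives $m\le2N-N'=n_0$.
\end{proof}

\begin{remark}
Theorem \ref{D} gives negative answers to the two questions in \cite[Remark 4.5]{Ch18}. These ask whether $n_0$ may be replaced by $p(\Omega)+1$ outside type $\mathrm{IV}$, and whether isometries $\B^3\to D^{\mathrm I}_{2,3}$ extend to $\B^4$. Those answers can also be deduced from the uniqueness theorems of \cite{Ya17,DY26} and the existence of irrational isometries. Theorem \ref{D} excludes an extension even by one dimension: the values $n_0=2,5,6$ for $D^{\mathrm I}_{2,4}$, $D^{\mathrm{II}}_5$, $D^{\mathrm V}$ are optimal, although $p(\Omega)+1=5,7,11$ respectively.
\end{remark}

\end{document}
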